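\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Vs}{V_{18}^{\mathrm s}}
\newcommand{\Va}{V_{18}^{\mathrm a}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\swapnumbers
\theoremstyle{plain}
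\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{sit}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\title{Compactifications of $\CC^4$ of index two\\ and their boundary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pairs $(V,A)$, where $V$ is a smooth Fano fourfold of Picard number one and index two and $A$ is a divisor with $V\setminus A\cong\CC^4$. The boundary $A$ is always cut out by a Schubert divisor of the ambient Mukai variety, and we determine which Schubert divisors occur. The same list results if $V\setminus A$ is only assumed to have the integral homology of a point. In genus $10$, Prokhorov and Zaidenberg attached a boundary to each cubic cone in $V$. We show that every point of such a cone gives a boundary, and that the remaining boundaries form at most one orbit of $\Aut^0(V)$. A general fourfold of genus $10$ compactifies $\CC^4$ in exactly $13$ non-isomorphic ways, and every fourfold of genus $10$ is covered by six copies of $\CC^4$. A general fourfold of genus $9$ has exactly $16$ boundaries.
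\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{compactification of $\CC^n$} is a pair $(V,A)$ formed by a compact complex manifold $V$ and a closed analytic subset $A$, the \emph{boundary}, whose complement is biholomorphic to $\CC^n$. Hirzebruch \cite[Problem~27]{Hir54} asked for the list of such pairs with $b_2(V)=1$. We consider projective $V$ only. Then $A$ is a divisor, $V$ is a Fano manifold of Picard number one, and the problem splits according to the index of $V$.

Index at least $n$ gives the projective space and the quadric. For $n=3$ the whole list is known, see \cite{Fur93} and the references there. For $n=4$ and index three the problem was solved by Prokhorov \cite{Pro94}: the manifold is the quintic del Pezzo fourfold, and there are four kinds of boundaries.

The next case is that of \emph{Fano--Mukai fourfolds} $V=V_{2g-2}$. Here $\Pic V=\ZZ H$, $-K_V=2H$ and $H^4=2g-2$, where the \emph{genus} $g$ satisfies $2\le g\le 10$. Prokhorov and Zaidenberg asked in \cite[\S~6.3]{PZ17} which of them compactify $\CC^4$. For $g=10$ they obtained the following results.
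\begin{itemize}
\item $V$ contains at least two \emph{cubic cones}, that is, cones over twisted cubics. Each cubic cone $S$ is the singular locus of a unique hyperplane section $A_S$, and $V\setminus A_S\cong\CC^4$ \cite[Thm.~1.1, Cor.~4.5.2]{PZ18}.
\item $\Aut^0(V)=\Gm^2$, except for one fourfold $\Vs$ with $\Aut^0=\GL_2(\CC)$ and one fourfold $\Va$ with $\Aut^0=\Ga\times\Gm$ \cite[Thm.~1.3]{PZ18}. The full groups are found in \cite{PZ22}.
\item The charts $V\setminus A_S$ cover $V$, except that on $\Va$ they miss a line \cite[Thm.~B]{PZ20}.
\end{itemize}
These results leave open whether there are other boundaries. In lower genus, cylinders in $V$ have been constructed in many cases, see \cite{PZ17,HHT22,HT22}.

We solve Hirzebruch's problem for fourfolds of index two. If $g\ge7$, then $V$ is a linear section of a homogeneous variety $M=G/P\subset\PP(E)$ \cite{Muk89,BKM25}. Let $L\subset E^\vee$ be the space of linear forms vanishing on $V$. For a nonzero $h\in E^\vee$ let $H_h\subset M$ be its zero divisor. It is called a \emph{Schubert divisor} if $h$ is a highest weight vector for some Borel subgroup. For $g=8,9,10$ the variety $M$ is, respectively, $\Gr(2,6)$, $\LG(3,6)$, and the adjoint variety $\Omega$ of type $\mathrm G_2$. Its projective dual is a hypersurface $\{\delta=0\}$ of degree $3$, $4$, and $6$, respectively.

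\begin{theorem}\label{thm:main}
Let $V$ be a smooth Fano--Mukai fourfold of genus $g$, and let $A\subset V$ be a reduced divisor. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $V\setminus A$ is isomorphic to $\CC^4$ as an algebraic variety.
\item $V\setminus A$ is acyclic, that is, it has the integral homology of a point.
\item $g\in\{8,9,10\}$ and $A=V\cap H_h$, where $H_h$ is a Schubert divisor such that
\begin{equation}\tag{$*$}\label{eq:star}
\delta(f+th)=\delta(f)\qquad\text{for all }f\in L,\ t\in\CC.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, if $V\setminus A$ is biholomorphic to $\CC^4$, then it is biregular to $\CC^4$. Let $Z(V)$ be the set of Schubert divisors satisfying \eqref{eq:star}. For $g=8$, Schubert divisors are given by skew forms of rank two, so they correspond to four-dimensional subspaces $K\subset\CC^6$. For $g=9,10$ the module $E$ is self-dual, so they are the divisors $H_x$ with $x\in M$.

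\begin{theorem}\label{thm:Z}
Distinct elements of $Z(V)$ define distinct boundaries, and $Z(V)$ is as follows.
\begin{enumerate}[\rm(i)]
\item If $g=8$, it consists of those $K$ for which $V\cap\Gr(2,K)$ contains a plane.
\item If $g=9$, then $V$ lies on exactly four singular hyperplane sections of $\LG(3,6)$. Each has one singular point $x_j$, and
\[
Z(V)=V\cap H_{x_1}\cap H_{x_2}\cap H_{x_3}\cap H_{x_4}.
\]
This set is never empty. For a general $V$ it has exactly $16$ elements.
\item If $g=10$, it is the union of the cubic cones in $V$ and, unless $V\cong\Vs$, of one further two-dimensional orbit of $\Aut^0(V)$ in $V$. If $x$ is the vertex of a cubic cone $S\subset V$, then $V\cap H_x=A_S$. For any other $x\in Z(V)$ the boundary $V\cap H_x$ is normal, and its singular locus consists of one or two lines through $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ten}
Let $V$ be a smooth Fano--Mukai fourfold of genus $10$.
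\begin{enumerate}[\rm(i)]
\item The number of isomorphism classes of compactifications $(V,A)$ of $\CC^4$ is given in the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\Aut(V)&\text{all pairs }(V,A)&\text{pairs }(V,A_S)\\ \hline
\Gm^2\rtimes\ZZ/2\ZZ&13&3\\
\Gm^2\rtimes\ZZ/6\ZZ&5&1\\
(\Ga\times\Gm)\rtimes\ZZ/2\ZZ&8&2\\
\GL_2(\CC)\rtimes\ZZ/2\ZZ&5&2
\end{array}
\]
\item $V$ is covered by six open subsets isomorphic to $\CC^4$. This includes the case $V=\Va$.
\end{enumerate}
\end{theorem}

We do not use Sarkisov links. Instead, in Section~\ref{sec:dual} we compare $V\setminus A$ with the section of the dual variety by the linear space orthogonal to $A$. Orthogonal sections are a familiar tool going back to Mukai, see \cite{IR05,Kuz06}, and the double count in Lemma~\ref{lem:count} is of the kind used in \cite{Bor18}. Section~\ref{sec:low} excludes the genera $g\le7$. Sections~\ref{sec:8}--\ref{sec:10} treat $g=8,9,10$. In each of them topology forces $A$ to lie on a Schubert divisor, and a computation in the open Bruhat cell then produces coordinates on $V\setminus A$. The proofs of Theorems~\ref{thm:main}--\ref{thm:ten} are completed in Section~\ref{sec:proofs}, where we also extend Theorem~\ref{thm:main} to all dimensions $n\ge4$ for $g\ge8$. Section~\ref{sec:final} says what is left open.

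\section{Acyclic complements and the dual variety}\label{sec:dual}

\begin{sit}\label{sit:conv}
Cohomology has integer coefficients unless stated otherwise. A nonzero vector and its class in the projective space are denoted by the same letter. We write $[X]$ for the Hodge--Deligne polynomial of $H_c^*(X,\QQ)$ and put $q=[\CC]$. This invariant is additive, is multiplicative in Zariski locally trivial fibrations, and specializes to the Euler characteristic $\chi$. A smooth acyclic $n$-fold has $[X]=q^n$.

Suppose that $X\subset\CC^r\times\CC^s$ is given by $k$ equations which are affine-linear on the fibers of the projection to $\CC^r$, with independent linear parts on every fiber. Then $X$ is a torsor under a vector bundle on $\CC^r$. So $X\cong\CC^{r+s-k}$ by the Quillen--Suslin theorem.
\end{sit}

\begin{lemma}\label{lem:acyclic}
Let $A$ be a reduced divisor on a Fano--Mukai fourfold $V$. Then $V\setminus A$ is acyclic if and only if $H^i(V)\to H^i(A)$ is bijective for $i\le7$. In this case $A\in|H|$.
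\end{lemma}

\begin{proof}
The equivalence follows from the exact sequence of the pair and the duality $H^i(V,A)\cong H_{8-i}(V\setminus A)$. If it holds, then $H_6(A)\to H_6(V)=\ZZ H$ is bijective too.
\end{proof}

\begin{notation}\label{not:main}
In the rest of this section $g\ge7$. Let $D\subset\PP(E^\vee)$ be the dual variety of $M$, and let $k=\dim L$. The data are as follows, see \cite{Muk89,Kuz06,Tev05}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|l}
g&M&k&D\\ \hline
7&\text{spinor tenfold in }\PP^{15}&6&\text{spinor tenfold (degree $12$, index $8$)}\\
8&\Gr(2,6)\subset\PP^{14}&4&\text{Pfaffian cubic}\\
9&\LG(3,6)\subset\PP^{13}&2&\text{quartic}\\
10&\Omega\subset\PP^{13}&1&\text{sextic}
\end{array}
\]
By reflexivity, for a smooth point $h\in D$ the set $\Sing H_h$ consists of the points of $\PP(E)$ that annihilate the projective tangent space $T_hD$. For $g\ge8$ this is the single point $d\delta_h$. If $h\in\Sing D$, then $\dim\Sing H_h=4$ for $g=8$ and $\dim \Sing H_h>0$ for $g=9$, see \ref{sit:8} and \ref{sit:9}.

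For a subspace $S\subset E^\vee$ let $V_S\subset M$ be its zero scheme, so that $V=V_L$. If $V_S$ has codimension $\dim S$, then
\begin{equation}\label{eq:sing}
\Sing V_S=\bigcup_{h\in\PP(S)}V_S\cap\Sing H_h .
\end{equation}
Fix a hyperplane section $A=V_N$ of $V$, where $N\supset L$ and $\dim N=k+1$. It is reduced and irreducible. Put
\[
U=V\setminus A,\qquad Y=D\cap\PP(N),\qquad Y_L=D\cap\PP(L),
\]
the intersections being scheme-theoretic. For every hyperplane $L'\subset N$ the scheme $V_{L'}$ is a fourfold having $A$ as a hyperplane section.
\end{notation}

\begin{lemma}\label{lem:family}
\begin{enumerate}[\rm(a)]
\item $\PP(L)$ meets $D$ transversally at smooth points. Hence $Y$ is smooth along $Y_L$, and $\Sing Y$ is finite.
\item If $U$ is acyclic, then so is $V_{L'}\setminus A$ for each hyperplane $L'\subset N$ with $V_{L'}$ smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h\in Y_L$. By \eqref{eq:sing}, $\Sing H_h$ misses $V$, which is cut out on $H_h$ by $k-1$ equations. So $\dim\Sing H_h\le k-2$. This is impossible for $g=10$, and in the other cases it makes $h$ a smooth point of $D$. A point annihilating both $L$ and $T_hD$ would lie in $V\cap\Sing H_h$. So there is no such point, which is the transversality.

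(b) The smooth fourfolds $V_{L'}$ form a smooth proper family over a connected base, with a constant subfamily $A$. So the maps $H^i(V_{L'})\to H^i(A)$ form a morphism of local systems. The criterion of Lemma~\ref{lem:acyclic} applies.
\end{proof}

\begin{lemma}\label{lem:count}
Let $J_S=\{(x,h)\in M\times\PP(S)\mid h(x)\ne0\}$. Then
\begin{equation}\label{eq:count}
q^k[U]=[J_N]-q[J_L],\qquad\text{and so}\qquad
\chi(U)=\int_{\PP(N)\setminus\PP(L)}\chi(M\setminus H_h)\,d\chi .
\end{equation}
If $g=7$, then $\chi(M\setminus H_h)$ equals $1$ for $h\in D$ and $2$ for $h\notin D$. If $g=8$, it equals $r$ for a skew form $h$ of rank $2r$. If $g=9$, it equals $2$ for $h\notin D$.
\end{lemma}

\begin{proof}
The variety $J_S$ is a bundle of affine spaces of dimension $\dim S-1$ over $M\setminus V_S$. This gives \eqref{eq:count}.

Let $T\subset G$ be a maximal torus. In each listed case $h$ is equivalent to a sum of $r$ extremal weight vectors, where $r$ is the asserted value. These are the spinors $1$ and $1+e_1e_2e_3e_4$, the forms $\sum_{i\le r}e^*_{2i-1}\wedge e^*_{2i}$, and the form $1+\det X$ in the notation of \ref{sit:9}. No root is trivial on the identity component $T'$ of the stabilizer of $H_h$ in $T$. Thus $M^{T'}=M^T$, and exactly $r$ of these fixed points lie outside $H_h$.
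\end{proof}

\begin{lemma}\label{lem:gauss}
Let $g\in\{8,9\}$ and let $U$ be acyclic. Then no smooth point of the hypersurface $Y\subset\PP(N)$ is isolated in its fiber of the Gauss map.
\end{lemma}

\begin{proof}
For a smooth point $h\in Y$ let $x(h)=d\delta_h$ be the singular point of $H_h$. Then $T_hY=\PP(L_h)$, where $L_h\subset N$ is the hyperplane of forms vanishing at $x(h)$. So $x(h)\notin A$, and $x(h)$ is a singular point of $V'=V_{L_h}$.

Assume that $h$ is isolated in its Gauss fiber, and consider
\[
I=\{(y,h')\in V'\times\PP(L_h)\mid y\in\Sing H_{h'}\}.
\]
If $(y,h')\in I$ and $h'$ is near $h$, then $y=x(h')$ and $L_{h'}=L_h$, whence $h'=h$. Thus $(x(h),h)$ is isolated in $I$. The map $I\to\Sing V'$ is proper and surjective, and its fibers are projective spaces. Therefore $x(h)$ is an isolated complete intersection singularity of $V'$.

Choose a basis $f_1,\dots,f_k$ of $L_h$ and $h_0\in N\setminus L_h$. The fibers of $(f_1/h_0,\dots,f_k/h_0)\colon M\setminus H_{h_0}\to\CC^k$ have the form $V_{L'}\setminus A$. A general fiber near $0$ is acyclic by Lemma~\ref{lem:family}(b). But it contains the Milnor fiber of $x(h)$, hence a vanishing $4$-sphere of self-intersection $\pm2$ \cite[Chs.~5 and~7]{Loo84}. This is a contradiction.
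\end{proof}

The next lemma uses integer coefficients in an essential way.

\begin{lemma}\label{lem:pencil}
Let $g\in\{9,10\}$ and let $U$ be acyclic. Put $W=M$ if $g=10$, and $W=H_f$ with $f\in\PP(L)\setminus D$ if $g=9$. Let $V_t$, $t\in\CC$, be the hyperplane sections of the smooth fivefold $W$ that contain $A$ and differ from $V$. Then $b_6(V_t)=1$ for every $t$, and $\dim\Sing V_t\ge2$ for some $t$.
\end{lemma}

\begin{proof}
The pencil defines a map $\varphi\colon W\setminus V\to\CC$ with fibers $U_t=V_t\setminus A$. By Lemma~\ref{lem:family}(b), the sheaves $R^i\varphi_!\ZZ$ with $i\le7$ have finite support. Hence
\begin{equation}\label{eq:sum}
H^i_c(W\setminus V)=\bigoplus_tH^i_c(U_t)\qquad\text{for } i\le7 .
\end{equation}
The Lefschetz theorem and duality give $H^5(V)=0$, $H^6(V)=H_2(M)=\ZZ$, and $H^6(W)=H_4(M)$. The last group is generated by the Schubert surface, which is a cone of degree $d=2$ for $g=9$ and $d=3$ for $g=10$. So $H^6(W)\to H^6(V)$ is multiplication by $d$. It follows that $H^6_c(W\setminus V)=0$ and $H^7_c(W\setminus V)\ne0$.

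By \eqref{eq:sum}, every $H^6(V_t)$ embeds in $H^6(A)=\ZZ$, which gives the first assertion. Moreover, $H^7_c(U_t)\neq0$ for some $t$. Suppose that $\dim\Sing V_t\le1$ for this $t$. Two general hyperplanes then cut out a smooth K3 surface $F$ in the smooth locus of $V_t$. The complement $V_t\setminus F$ is a union of two affine open sets, so it has no cohomology above degree $5$. Thus $H^7(V_t)$ is a quotient of $H^7(V_t,V_t\setminus F)=H^3(F)=0$.

Since $H_2(F)\to H_2(M)$ is onto, there is $\alpha\in H^2(F)$ with $\alpha\cdot H=1$. The Gysin image of $\alpha$ in $H^6(V_t)$ takes the value $1$ on the fundamental class of $A$. So $H^6(V_t)\to H^6(A)$ is onto, and $H^7_c(U_t)=0$, a contradiction.
\end{proof}

\section{Fourfolds of genus at most $7$}\label{sec:low}

\begin{proposition}\label{prop:low}
A Fano--Mukai fourfold of genus $g\le7$ contains no divisor with acyclic complement.
\end{proposition}

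\begin{proof}
Suppose that $V\setminus A$ is acyclic. By Lemma~\ref{lem:acyclic}, $A\in|H|$.

\smallskip\noindent\emph{The case $g\le6$.} Here $|H|$ is base point free, and $V$ is a weighted complete intersection or a Gushel--Mukai fourfold \cite[\S~1]{BKM25}. One has $h^{3,1}(V)\ne0$, and $b_4(V)=522,184,86,44,24$ for $g=2,\dots,6$; for $g=6$ see \cite{DK19}.

Let $\pi\colon\tilde A\to A$ be a resolution. Let $F\subset A$ be cut out by a general member of $|H|$, and let $\tilde F=\pi^{-1}(F)$. Then $F$ is an integral Gorenstein surface with $\omega_F\cong\mathcal O_F$, and $\tilde F$ is a resolution of $F$. The Hodge structure $H^4(A,\QQ)\cong H^4(V,\QQ)$ is pure, so it embeds in $H^4(\tilde A,\QQ)$ \cite[8.2.5]{Del74}. Thus $H^1(\tilde A,\omega_{\tilde A})\ne0$. By Kawamata--Viehweg vanishing, $H^0(\tilde F,\omega_{\tilde F})$ maps onto this group, so it is nonzero. The inclusion $\pi_*\omega_{\tilde F}\subset\omega_F\cong\mathcal O_F$ is therefore an equality. Hence $F$ is normal with Du Val singularities and trivial canonical class, and $b_2(F)\le22$.

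The affine threefold $A\setminus F$ has $H^4=0$, so $H^4(A,A\setminus F)\to H^4(A)$ is onto. A general member of $|H|$ is transversal to a Whitney stratification of $A$. So $F$ has a tubular neighborhood in $A$ \cite[Part~I, 1.11]{GM88}, and $H^4(A,A\setminus F)\cong H^2(F)$. We get $24\le b_4(V)=b_4(A)\le22$, which is absurd.

\smallskip\noindent\emph{The case $g=7$.} By Lemma~\ref{lem:family}(a), $Y_L$ consists of $12$ reduced points. So $Y$ is a connected reduced curve of degree $12$, a complete intersection in $D$, with $\omega_Y=\mathcal O_Y(1)$. Lemma~\ref{lem:count} gives $1=2-\chi(Y\setminus Y_L)$, that is, $\chi(Y)=13$. Since $b_2(Y)\le12$, the curve $Y$ consists of $12$ lines and $b_1(Y)=0$. The incidence graph of its lines and its singular points is thus a tree. So some line $\ell\subset Y$ meets the union $Y'$ of the others in a single point $p$. By adjunction, the scheme $\ell\cap Y'$ has length $\deg\omega_Y|_\ell+2=3$.

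The lines of the spinor tenfold $D$ through $p$ are parameterized by $\Gr(2,5)\subset\PP^9$, which has degree $5$ and is an intersection of quadrics. Those lying in $Y$ form a finite linear section of $\Gr(2,5)$. So there are at most five of them, and no three are coplanar. Hence there are two linear forms vanishing at $p$ whose product vanishes on $Y'$ near $p$, but not on $\ell$. The length of $\ell\cap Y'$ is then at most $2$, a contradiction.
\end{proof}

\section{Boundary divisors in $V_{14}$}\label{sec:8}

\begin{sit}\label{sit:8}
Let $g=8$. The elements of $E^\vee$ are skew forms on $\CC^6$. One has $\delta=\Pf$ and $\Sing H_f=\Gr(2,\ker f)$, and $\Sing D$ consists of the forms of rank two. Let $h=e_1^*\wedge e_2^*$ and $K=\ker h$. Then
\[
\Pf(f+th)=\Pf(f)+t\Pf(f|_K).
\]
So \eqref{eq:star} says that $L|_K$ is isotropic for the Pl\"ucker form on $\wedge^2K^\vee$. The maximal isotropic subspaces are the annihilators of the planes in $\Gr(2,K)$. Hence \emph{\eqref{eq:star} holds if and only if $V\cap\Gr(2,K)$ contains a plane}.
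\end{sit}

\begin{proposition}\label{prop:8nec}
If $U$ is acyclic, then $A=V\cap H_h$ for a form $h$ of rank two satisfying \eqref{eq:star}.
\end{proposition}

\begin{proof}
The cubic threefold $Y\subset\PP^4$ has finitely many singular points, so it is irreducible. By reflexivity and Lemma~\ref{lem:gauss}, the closure of a general Gauss fiber is a linear space of positive dimension. On a line in this space through a smooth point of $Y$, the partial derivatives of $\delta|_N$ are proportional binary quadratic forms. So they have a common zero. Thus a general point of $Y$ is joined to $\Sing Y$ by a line in $Y$. It follows that $Y$ is a cone with vertex at some $h\in\Sing Y$. Then $h\notin\PP(L)$, and $h$ satisfies \eqref{eq:star}.

Since $Y_L$ is smooth, $h$ is the only singular point of $Y$. So no other point of $Y$ has rank two. Let $m\in\{0,1\}$ be the number of points of rank two on $Y$. By Lemma~\ref{lem:count},
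\[
1=\chi(U)=3-\chi(Y\setminus Y_L)-m=2-m .
\]
So $h$ has rank two.
\end{proof}

\begin{proposition}\label{prop:8suf}
If $h$ has rank two and satisfies \eqref{eq:star}, then $V\setminus H_h\cong\CC^4$.
\end{proposition}

\begin{proof}
In the notation of \ref{sit:8}, $U=V\setminus H_h$ is given in $K\times K$ by the equations
\[
f(e_1+x,\,e_2+y)=0,\qquad f\in L .
\]
We use the following observation. Let $K_3\subset K$ be three-dimensional, and suppose that it is $f$-orthogonal to $K_3$, $e_1+x$ and $e_2+y$ for some $x,y\in K$. Then $K_3$ is $f$-orthogonal to a hyperplane of $\CC^6$, so
\begin{equation}\label{eq:ker}
\dim(K_3\cap\ker f)\ge2 .
\end{equation}
There are two kinds of planes in $\Gr(2,K)$.

Suppose first that $\Gr(2,K_3)\subset V$ for some $K_3\subset K$. Then $L|_{K_3}=0$, and the equations are affine-linear on the fibers of $K^2\to(K/K_3)^2$. Their linear parts on the fiber through $(x,y)$ are
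\[
(x',y')\longmapsto f(x',e_2+y)+f(e_1+x,y'),\qquad x',y'\in K_3 .
\]
If this vanishes for some $f\neq0$, then \eqref{eq:ker} gives a point of our plane in $\Sing H_f$. This contradicts the smoothness of $V$. So $U$ is an affine space by \ref{sit:conv}.

Suppose now that $V$ contains the plane $\{\Lambda\mid v\in\Lambda\subset K\}$ for a nonzero $v\in K$. Then $f(v,K)=0$ for all $f\in L$. Write $K=\CC v\oplus K'$. The $v$-coordinates of $x$ and $y$ enter the equations linearly, with the constant coefficients $f(v,e_2)$ and $f(e_1,v)$. Both coefficients vanish exactly on $L_0=\{f\in L\mid v\in\ker f\}$. Solving the equations from a complement of $L_0$ in $L$, we see that $U$ is the product of an affine space and the subvariety $U_0\subset K'\times K'$ defined by $L_0$.

As $\PP(L_0)\subset Y_L$, Lemma~\ref{lem:family}(a) gives $\dim L_0\le2$. Two skew forms on the three-dimensional space $K'$ have a common isotropic two-dimensional subspace. So $L_0|_{K_2}=0$ for some two-dimensional $K_2\subset K'$, and the equations of $U_0$ are affine-linear over $(K'/K_2)^2$. If the linear part of a nonzero $f\in L_0$ vanishes on some fiber, then \eqref{eq:ker} holds with $K_3=\CC v\oplus K_2$. Since $v\in\ker f$, our plane again meets $\Sing H_f$, which is impossible. So $U_0$ is an affine space.
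\end{proof}

\section{Boundary divisors in $V_{16}$}\label{sec:9}

\begin{sit}\label{sit:9}
Let $g=9$. We recall some facts from \cite[\S\S~2.3--2.4]{IR05}. The open cell of $M=\LG(3,6)$ consists of the points $(1:X:X^\#:\det X)$, where $X$ is a symmetric $3\times3$ matrix and $X^\#$ is its adjugate. A linear form and its discriminant are written as
\begin{gather*}
f=a\det X+\tr(BX^\#)+\tr(CX)+d,\\
\delta(f)=(ad-\tr BC)^2-4\tr(B^\#C^\#)+4d\det B+4a\det C,
\end{gather*}
with symmetric matrices $B$ and $C$. The translations of $X$ and the congruences by $\GL_3(\CC)$ come from $G$. The complement of $D$ is one orbit. The quartic $D$ consists of three orbits, represented by the forms $\tr(CX)$ with $C$ of rank $r=1,2,3$. We call $r$ the \emph{type}. Type $1$ gives the Schubert divisors, and type $3$ is the smooth locus of $D$. In the opposite cell the form $\tr(CX)$ becomes the quadratic form $\tr(CX^\#)$, which is degenerate for $r\le2$.
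\end{sit}

\begin{lemma}\label{lem:9count}
Let $m$ be the number of points of type $2$ on $Y$. If $U$ is acyclic, then
\[
[Y]+mq=1+q[Y_L].
\]
\end{lemma}

\begin{proof}
Let $h=\tr(CX)$ be of type $r$. The points of $M$ outside the open cell have the form $(0:X:*:*)$ with $X$ of rank at most one. Those with $X\ne0$ form a $\CC^3$-bundle over the Veronese surface. Therefore
\begin{equation}\label{eq:9cells}
M\setminus H_h=(\CC^5\times\CC^*)\sqcup R,
\end{equation}
where the closed subset $R$ is a $\CC^3$-bundle over the complement of a conic of rank $r$ in $\PP^2$. So $[M\setminus H_h]$ equals $q^6$ for $r=1,3$, and $q^6-q^4$ for $r=2$.

For $r=3$ the variety $R$ is $\QQ$-acyclic. Also $H^{11}_c(M\setminus H_h,\QQ)=0$, since $H_h$ is irreducible. So \eqref{eq:9cells} shows that $M\setminus H_h$ is $\QQ$-acyclic. For $h\notin D$, Lemma~\ref{lem:count} gives $\chi(H_h)=8-2=6$. By the Lefschetz theorem $H_h$ then has the rational cohomology of $\PP^5$, and $[M\setminus H_h]=q^6+q^3$.

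In these two cases $H^*(M,\QQ)\to H^*(H_h,\QQ)$ is onto, with kernel depending only on the orbit of $h$. By the Leray--Hirsch theorem, $[\,\cdot\,]$ is multiplicative for the family of the $H_h$ over any subvariety of either orbit. The other two orbits meet $\PP(N)$ in finitely many points and miss $\PP(L)$, by Lemma~\ref{lem:family}(a). Thus
\[
[J_N]=(q^6+q^3)[\PP^k]-q^3[Y]-mq^4,\qquad [J_L]=(q^6+q^3)[\PP^{k-1}]-q^3[Y_L].
\]
Substitute these and $q^k[U]=q^6$ in \eqref{eq:count}.
\end{proof}

\begin{proposition}\label{prop:9nec}
If $U$ is acyclic, then $A=V\cap H_h$ for a form $h$ of type $1$ satisfying \eqref{eq:star}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gauss} the reduced plane quartic $Y$ is a union of four lines. Lemma~\ref{lem:9count} reads $[Y]+mq=1+4q$. So $m=0$ and $\chi(Y)=5$, which means that the four lines have a common point $h$. This point is not on $\PP(L)$ and satisfies \eqref{eq:star}. All other points of $Y$ are of type $3$.

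If $h$ were also of type $3$, then by \eqref{eq:sing} each fourfold $V_t$ in Lemma~\ref{lem:pencil} would have finitely many singular points, contrary to that lemma. So $h$ is of type $1$.
\end{proof}

\begin{sit}\label{sit:9cases}
Let $H_x$ be the complement of the open cell. It is given by the constant function $h=1$. Here $x=(0:0:0:1)$ and $f(x)=a$. By the formula for $\delta$, condition \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:9star}
a=0\quad\text{and}\quad\det B=0\qquad\text{for all }f\in L .
\end{equation}
By Bertini's theorem, a pencil of singular conics without a common singular point has a fixed line. So, after a congruence, one of the following holds.
\begin{enumerate}[\rm(I)]
\item The third row and column of $B$ vanish for all $f\in L$.
\item Only the entries $\beta_1=B_{13}=B_{31}$ and $\beta_2=B_{23}=B_{32}$ can be nonzero, and $\beta_1,\beta_2$ are coordinates on $L$.
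\end{enumerate}
\end{sit}

\begin{proposition}\label{prop:9suf}
If $h$ has type $1$ and satisfies \eqref{eq:star}, then $V\setminus H_h\cong\CC^4$.
\end{proposition}

\begin{proof}
We use the notation of \ref{sit:9cases}. By Lemma~\ref{lem:family}(a), the form $\delta|_L$ has no multiple zero.

\emph{Case} (I). Denote the upper left $2\times2$ blocks by a prime. Then
\begin{equation}\label{eq:9I}
\delta|_L=(\tr B'C')^2-4\det B'\det C' .
\end{equation}
Each $f\in L$ is affine-linear in $X'$ over $\CC[X_{13},X_{23},X_{33}]$. Its linear part is $\tr\bigl((X_{33}B'^\#+C')X'\bigr)$. Suppose that this vanishes for some $f\ne0$ and some value of $X_{33}$. After a translation this value is $0$, so $C'(f)=0$. As \eqref{eq:9I} is quadratic in $C'$, the point $f$ is then a multiple zero of $\delta|_L$, a contradiction. So \ref{sit:conv} applies.

\emph{Case} (II). Direct substitution gives
\[
\delta|_L=4\,C_{33}\,(\beta_1^2C_{11}+2\beta_1\beta_2C_{12}+\beta_2^2C_{22}).
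\]
Choose a basis $f_1,f_2$ of $L$ with $C_{33}(f_1)=0$ and $C_{33}(f_2)\ne0$. After a congruence by $\GL_2(\CC)$ we have $\beta_1(f_1)=0$. Since $f_1$ is a simple zero of $\delta|_L$, we get $C_{22}(f_1)\ne0$. The quadratic part of $f_1$ is a multiple of $X_{12}X_{13}-X_{11}X_{23}$, and that of $f_2$ does not involve $X_{33}$. So $f_1=0$ expresses $X_{22}$, and then $f_2=0$ expresses $X_{33}$, as polynomials in $X_{11},X_{12},X_{13},X_{23}$.
\end{proof}

\begin{proposition}\label{prop:9Z}
The set $Z(V)$ is as described in Theorem~\textup{\ref{thm:Z}(ii)}.
\end{proposition}

\begin{proof}
Let $Y_L=\{f_1,\dots,f_4\}$, and let $x_j=d\delta_{f_j}$ be the singular point of $H_{f_j}$. Let $h$ be an equation of $H_x$. Condition \eqref{eq:9star} says that $x\in V$ and that the binary cubic $f\mapsto d\delta_f(h)$ vanishes on $L$. The latter can be tested at the four points $f_j$, where it reads $x_j\in H_x$, or equivalently $x\in H_{x_j}$. So $Z(V)$ is a section of $V$ by four hyperplanes. In particular, it is not empty.

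Let $\mathcal Z\subset(E^\vee)^2\times M$ be the $G$-invariant scheme whose fiber over $x$ is given by the six equations
\[
a_1=a_2=0,\qquad \det(sB_1+tB_2)=0\ \text{ identically in }s,t .
\]
The pairs $(B_1,B_2)$ in each of the cases (I) and (II) depend on $2+3+3=8$ parameters out of $12$. So $\dim\mathcal Z=\dim(E^\vee)^2$, and $Z(V)$ is finite for a general $V$. Then case (I) does not occur. Indeed, in that case \eqref{eq:9I} shows that all the Schubert divisors $\{X_{33}=\mathrm{const}\}$ satisfy \eqref{eq:star}.

In case (II), the derivative of $\det B$ along a pencil $\dot B$ is
\[
-\beta_2^2\dot B_{11}+2\beta_1\beta_2\dot B_{12}-\beta_1^2\dot B_{22},
\]
which can be any binary cubic. So $\mathcal Z$ is smooth at such points. By generic smoothness, the linear section $Z(V)$ is reduced for a general $V$. It has $\deg V=16$ points.
\end{proof}

\section{Boundary divisors in $V_{18}$}\label{sec:10}

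\begin{sit}\label{sit:10}
Let $g=10$. Then $G$ is of type $\mathrm G_2$, and we identify $E$ and $E^\vee$ with its Lie algebra $\fg$ by the Killing form. We have $V=H_f$ with $\delta(f)\ne0$. On a Cartan subalgebra $\ft$, the invariant $\delta$ is the product of the long roots; see \cite{KR13} and \cite[\S~7]{PZ18}. The affine tangent space of $\Omega$ at $y$ is $[\fg,y]$. Hence
\[
\Sing H_h=\Omega\cap\PP(\fz(h)),
\]
where $\fz(h)$ is the centralizer of $h$.

The lines of $\Omega$ through a point $y$ sweep out a cubic cone $S_y$ \cite[Prop.~8.1]{PZ18}. It spans the nilradical of the parabolic subalgebra $\fp_y$ stabilizing $y$. Therefore
\begin{equation}\label{eq:cone}
S_y\subset V\iff f\in\fp_y\iff y\text{ is an eigenvector of }\ad f .
\end{equation}
On a parabolic subalgebra an invariant polynomial depends only on the Levi component. So \emph{every point of a cubic cone in $V$ satisfies \eqref{eq:star}}.

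Fix a long root $\theta$, and let $\fg=\bigoplus_{i=-2}^2\fg_i$ be the grading by its coroot $\theta^\vee$. The fixed locus of $\theta^\vee$ in $\Omega$ consists of the points $x_\pm=\PP(\fg_{\pm2})$ and two twisted cubics $\Gamma_\pm\subset\PP(\fg_{\pm1})$. By the Bia{\l}ynicki-Birula decomposition, $\Omega\cap\PP(\fg_{\ge0})=S_{x_+}$, so $\Sing H_{x_+}=S_{x_+}$. For the same reason, taking the $\fg_{-1}$-component makes $H_{x_+}\setminus S_{x_+}$ a $\CC^3$-bundle over $\Gamma_-$.
\end{sit}

\begin{notation}\label{not:10}
We view elements of $\fg$ as functions on the open cell
\[
\Omega\setminus H_{x_+}=\exp(\fg_1\oplus\fg_2)\cdot x_-\cong\CC^5 .
\]
Its coordinates are a binary cubic $u_0s^3+3u_1s^2t+3u_2st^2+u_3t^3$ and a scalar $z$. Expanding the exponential brings in the Hessian and the cubic covariant of $u$, cf.\ \cite{LM02}. Their coefficients are
\begin{gather*}
Q_0=u_0u_2-u_1^2,\qquad Q_1=u_0u_3-u_1u_2,\qquad Q_2=u_1u_3-u_2^2,\\
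\begin{aligned}
R_0&=u_0^2u_3-3u_0u_1u_2+2u_1^3,&R_1&=u_0u_1u_3-2u_0u_2^2+u_1^2u_2,\\
R_2&=-u_0u_2u_3+2u_1^2u_3-u_1u_2^2,\quad&R_3&=-u_0u_3^2+3u_1u_2u_3-2u_2^3 .
\end{aligned}
\end{gather*}
After rescaling $z$, one has the following bases. A weight is written as $(i,j)$, where $i$ is the degree and $j$ is the weight for $\mathfrak{sl}_2\subset\fg_0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
&\fg_2&\fg_1&\fg_0&\fg_{-1}\\ \hline
\text{basis}&e_\theta=1&u_\nu&z,\ \ Q_\nu&w_\nu=zu_\nu+R_\nu\\
\text{weight}&(2,0)&(1,3-2\nu)&(0,0),\ \ (0,2-2\nu)&(-1,3-2\nu)
\end{array}
\]
The long roots are $(\pm2,0)$ and $(\pm1,\pm3)$. The Cartan subalgebra $\ft$ is spanned by $z$, which is proportional to $\theta^\vee$, and by $Q_1$, on which $\theta$ vanishes. The group $\exp(\fg_1\oplus\fg_2)$ acts by \emph{translations}. They shift $u$ by an arbitrary vector and add to $z$ an affine function of $u$ with an arbitrary constant term. For $x\in\Omega$ we put $A_x=V\cap H_x$.
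\end{notation}

\begin{lemma}\label{lem:10schubert}
If $V\setminus A$ is acyclic, then $A=A_x$ for some $x\in\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pencil}, $A=V\cap H_h$ with $\dim\Sing H_h\ge2$ and $b_6(H_h)=1$. The variety $\Omega$ is an intersection of quadrics, and the degree of any surface in it is divisible by $3$. So $\Omega$ meets any $\PP^3$ in dimension at most one, and $\dim\fz(h)>4$. Proper Levi subalgebras have dimension at most $4$, hence $h$ is nilpotent. The nonzero nilpotent orbits have dimensions $6,8,10,12$, and the first two are those of the long and the short root vectors \cite{CM93}. So $h$ is conjugate to $e_\theta$ or to $u_1$.

The divisor $H_{u_1}$ meets the open cell in $\CC^4$. The form $u_1$ vanishes at exactly two points of $\Gamma_-$, so the threefold $H_{u_1}\cap H_{x_+}$ has two components. Hence $b_6(H_{u_1})=2$, and this case is excluded.
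\end{proof}

\begin{lemma}\label{lem:10onV}
Let $x\in\Omega$.
\begin{enumerate}[\rm(a)]
\item The polynomial $\delta(f+tx)$ has degree at most $3$ in $t$, with equality if $x\notin V$.
\item If $x$ satisfies \eqref{eq:star}, then $V\setminus A_x$ is acyclic.
\item If $V\setminus A_x$ is acyclic, then $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x=x_+$. Write $f=\sum f_i$ with $f_i\in\fg_i$.

(a) Conjugating by the one-parameter subgroup $\theta^\vee$ gives
\[
\delta(f+s^4e_\theta)=s^{12}\,\delta\bigl(f_{-2}+e_\theta+O(1/s)\bigr).
\]
If $x\notin V$, then $f_{-2}\ne0$. In this case $f_{-2}+e_\theta$ is conjugate to a nonzero multiple of $\theta^\vee$, and $\delta(\theta^\vee)\ne0$.

(b) The fibers of $f\colon\CC^5\to\CC$ are the complements of $A_x$ in the fourfolds $H_{f-te_\theta}$. All these fourfolds are smooth. So the sheaves $R^if_!\ZZ$ are locally constant, hence constant. Thus $H^i_c(V\setminus A_x)=H^{i+2}_c(\CC^5)$.

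(c) The determinant of the monodromy on $H^4$ of the smooth hyperplane sections is a character of $H_1(\fg\setminus\{\delta=0\})=\ZZ$. By the Picard--Lefschetz formula a meridian acts by a reflection, so this character sends $1$ to $-1$. On the other hand, Lemma~\ref{lem:family}(b) identifies $H^4$ of every smooth $H_{f+te_\theta}$ with $H^4(A_x)$. So the monodromy in this pencil is trivial. Hence every root of $\delta(f+te_\theta)$ has even multiplicity, and (a) gives $x\in V$.
\end{proof}

Consider the affine plane
\[
\mathcal S=\{w_1+u_3+c_2u_2+c_0u_0\mid c_0,c_2\in\CC\}\subset\fg .
\]

\begin{proposition}\label{prop:10}
Let $x=x_+$, and suppose that $U=V\setminus A_x$ is acyclic. Then $U\cong\CC^4$ and $x$ satisfies \eqref{eq:star}. Either $x$ lies on a cubic cone in $V$, or $f$ is conjugate to an element of $\mathcal S$ under the stabilizer of $x$. Moreover, either $S_x\subset V$, or $V\cap S_x$ consists of one or two lines.
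\end{proposition}

\begin{proof}
By Lemma~\ref{lem:10onV}(c), $f_{-2}=0$. Using the Levi subgroup $\GL_2(\CC)$, we bring the binary cubic $f_{-1}$ to one of the forms $0$, $w_0$, $w_1$, $w_0-w_3$. Its zeros on $\Gamma_+$ correspond to the lines in $V\cap S_x$. So the last assertion amounts to excluding the fourth form.

Let $f_{-1}=0$. Then $f\in\fp_x$, so $S_x\subset V$ and \eqref{eq:star} holds. Here $f=az+F(u)$ for a polynomial $F$. We have $a\ne0$, since otherwise $[f,e_\theta]=0$ and $V$ is singular at $x$. So $U\cong\CC^4$.

In the other cases a translation removes the term $az$, and
\[
f=f_{-1}+\sum\gamma_\nu Q_\nu+\sum c_\nu u_\nu+c .
\]
The coefficient of $z$ in this function is the linear form $\ell=u_0$, $u_1$, or $u_0-u_3$, respectively. Adding a polynomial in $u$ to $z$, we can write $f=z'\ell+p$, where $p=f|_{\ell=0}$ is a polynomial in three variables. Thus $U$ is a suspension as studied in \cite{KZ99}. Let $\Sigma=\{p=0\}\subset\CC^3$. Since $U$ is smooth and $[U]=(q-1)q^3+q[\Sigma]$, the surface $\Sigma$ is smooth and $[\Sigma]=q^2$. We use two remarks.
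\begin{enumerate}[\rm(1)]
\item If $p$ belongs to a system of polynomial coordinates on $\CC^3$, then $U\cong\CC^4$.
\item There are no polynomial coordinates in which $p=v_1v_2+r(v_3)$ with $\deg r=2$. Indeed, then $[\Sigma]=q^2+(m-1)q$, where $m$ is the number of distinct roots of $r$, and for $m=1$ the surface is singular.
\end{enumerate}

\smallskip\noindent\emph{The case $f_{-1}=w_0-w_3$.} The cubic part of $p$ is $2(u_0^3+u_1^3+u_2^3-3u_0u_1u_2)$, a product of three independent linear forms. The restrictions of the $Q_\nu$ to $\{\ell=0\}$ are proportional to its partial derivatives. So in suitable affine coordinates
\[
p=(v_1v_2+b_3)v_3+b_1v_1+b_2v_2+b .
\]
Projecting to the $(v_1,v_2)$-plane, we find $[\Sigma]\equiv-[\{v_1v_2+b_3=0\}]\equiv1$ modulo $q$. This contradicts $[\Sigma]=q^2$.

\smallskip\noindent\emph{The case $f_{-1}=w_0$.} Here
\[
p=(\gamma_2u_1+c_3)u_3-\gamma_2u_2^2+2u_1^3-\gamma_0u_1^2-\gamma_1u_1u_2+c_1u_1+c_2u_2+c .
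\]
If $\gamma_2\ne0$, then $p$ has the form excluded in (2), with $v_1=\gamma_2u_1+c_3$ and $v_3=u_2$. So $\gamma_2=0$. If also $c_3=0$, then $f$ lies in the Borel subalgebra defined by $2i+j\ge0$ and has Cartan component $\gamma_1Q_1$. This gives $\delta(f)=0$, which is false. So $c_3\ne0$, and (1) applies.

The weights show that $\ad f$ preserves the span of $e_\theta$ and $u_0$. This span is a line of $\Omega$ through $x$, and it contains an eigenvector $y$. By \eqref{eq:cone}, $x\in S_y\subset V$. In particular, \eqref{eq:star} holds.

\smallskip\noindent\emph{The case $f_{-1}=w_1$.} The terms of $p$ of degree at least two are
\[
-2u_0u_2^2+\gamma_0u_0u_2+\gamma_1u_0u_3-\gamma_2u_2^2 .
\]
Translating $u_2$ and $u_0$, we achieve $\gamma_0=\gamma_2=0$. Then
\[
p=u_0v+c_2u_2+c_3u_3+c,\qquad\text{where}\quad v=\gamma_1u_3-2u_2^2+c_0 .
\]
If $\gamma_1\ne0$, then $u_0,u_2,v$ are coordinates. If moreover $c_3\ne0$, then $p=(u_0+c_3/\gamma_1)v+r(u_2)$ with $\deg r=2$, contrary to (2). So $\gamma_1c_3=0$.

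Let $c_3=0$. Then $[f,u_0]=\gamma_1[Q_1,u_0]$, so $y=u_0$ is an eigenvector of $\ad f$. Thus $x\in S_y\subset V$, and \eqref{eq:star} holds. We have $\gamma_1\ne0$, because $V$ is smooth at $y$. We also have $c_2\ne0$. Otherwise $f$ lies in the Borel subalgebra defined by $i+2j\ge0$, with Cartan component $\gamma_1Q_1$, and $\delta(f)=0$. So $u_0,v,p$ are coordinates, and (1) applies.

Finally, let $c_3\ne0$ and $\gamma_1=0$. Then (1) applies again. A translation of $u_3$ changes only the constant term of $p$, by an arbitrary amount. So it affects only the coefficients $c$ and $c_1$ of $f$. A translation of $z$ changes only $c_1$, also arbitrarily. Hence $f+te_\theta$ is conjugate to $f$ for all $t$, which gives \eqref{eq:star}. In the same way we can make $c=c_1=0$. Using the maximal torus we make $c_3=1$, and then $f\in\mathcal S$.
\end{proof}

\begin{proposition}\label{prop:10orbit}
Let $O\subset Z(V)$ be the set of points lying on no cubic cone of $V$. If $V\cong\Vs$, then $O$ is empty. Otherwise $O$ is a two-dimensional orbit of $\Aut^0(V)$.
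\end{proposition}

\begin{proof}
Suppose first that $f\in\mathcal S$. The last paragraph of the preceding proof shows that $x_+\in Z(V)$. We claim that $x_+\in O$. If not, $\ad f$ has an eigenvector $y\in S_{x_+}\subset\PP(\fg_1\oplus\fg_2)$. The kernel of $\ad w_1\colon\fg_1\to\fg_0$ is $\CC u_0$, so $y=\alpha u_0+\beta e_\theta$. Then
\[
[f,y]=\alpha[u_3,u_0]+\beta[w_1,e_\theta],
\]
and these two brackets are nonzero multiples of $e_\theta$ and $u_1$, respectively. This forces $\beta=0$ and then $\alpha=0$, proving the claim. Together with Proposition~\ref{prop:10} it gives, for an arbitrary $f$ with $\delta(f)\ne0$,
\begin{equation}\label{eq:O}
O=\{\sigma^{-1}x_+\mid\sigma\in G,\ \sigma f\in\mathcal S\}.
\end{equation}

The vectors $w_1$ and $u_3$ correspond to a system of simple roots. For this system $u_2$ has height $-1$, and $u_0$ is the lowest root vector, of height $-5$. We use the following results of Kostant \cite{Kos59,Kos63}. The sum of the principal nilpotent $w_1+u_3$ and any element of the opposite Borel subalgebra is regular. The element $w_1+u_3+u_0$ is not nilpotent. Each fiber of $\fg\to\fg/\!\!/G$ contains exactly one regular orbit. The centralizer in $G$ of a regular element is connected.

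The basic invariants of degrees $2$ and $6$ restrict to $\mathcal S$ as weighted homogeneous polynomials, where $c_2$ and $c_0$ have weights $2$ and $6$. So they become $\kappa c_2$ and $\kappa'c_0+\kappa''c_2^3$. Here $\kappa\ne0$, since the Killing form pairs $w_1$ with $u_2$. Also $\kappa'\ne0$, since $w_1+u_3+u_0$ is not nilpotent. So $\mathcal S$ meets each regular orbit exactly once, and meets no other orbit.

The element $f$ is regular exactly when $V\not\cong\Vs$, and then its centralizer is the two-dimensional group $\Aut^0(V)$ \cite[\S\S~7, 13]{PZ18}. By \eqref{eq:O}, the set $O$ is empty for $\Vs$ and is one orbit of $\Aut^0(V)$ otherwise. Finally, $O$ is open in $Z(V)$, which is cut out on the fivefold $\Omega$ by three equations, by Lemma~\ref{lem:10onV}(a). So $\dim O=2$.
\end{proof}

\section{Proofs of the main results and higher dimensions}\label{sec:proofs}

\begin{sit}\emph{Proof of Theorem~\textup{\ref{thm:main}}.}
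Clearly (i) implies (ii). Assume (ii). By Lemma~\ref{lem:acyclic} and Proposition~\ref{prop:low}, $A$ is a hyperplane section and $g\ge8$. Then (iii) follows from Proposition~\ref{prop:8nec} for $g=8$, from Proposition~\ref{prop:9nec} for $g=9$, and from Lemma~\ref{lem:10schubert} and Proposition~\ref{prop:10} for $g=10$. Finally, (iii) implies (i) by Propositions~\ref{prop:8suf} and~\ref{prop:9suf} for $g=8,9$, and by Lemma~\ref{lem:10onV}(b) and Proposition~\ref{prop:10} for $g=10$. \qed
\end{sit}

\begin{sit}\emph{Proof of Theorem~\textup{\ref{thm:Z}}.}
The boundary $A=V\cap H_h$ determines $N$ and $Y$. By \eqref{eq:star}, $h$ is the only singular point of $Y$ for $g=8,9$, and the only point of $Y$ for $g=10$. So $A$ determines $H_h$.

Parts (i) and (ii) are \ref{sit:8} and Proposition~\ref{prop:9Z}. The description of $Z(V)$ in (iii) follows from \ref{sit:10}, Lemma~\ref{lem:10onV} and Proposition~\ref{prop:10orbit}. For $x\in Z(V)$ the divisor $H_x$ is the only singular member of the pencil defining $A_x$. So \eqref{eq:sing} gives $\Sing A_x=V\cap S_x$. If $S=S_x$ lies in $V$, then $A_x=A_S$ by the uniqueness of $A_S$. Otherwise $\Sing A_x$ consists of one or two lines by Proposition~\ref{prop:10}, and $A_x$ is normal by Serre's criterion. \qed
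\end{sit}

\begin{sit}\emph{Proof of Theorem~\textup{\ref{thm:ten}}.}
By \cite[Thm.~A]{PZ22}, the group $\Aut(V)$ is the stabilizer of the line $\CC f$ in $G$, and it is one of the four groups in the table. Up to conjugation and scaling, $f$ is a regular element of $\ft$, or $f=z$ for $\Vs$, or $f=z+Q_0$ for $\Va$; see \cite[Lem.~1]{KR13} and \cite[\S~7]{PZ18}.

(i) By Theorems~\ref{thm:main} and~\ref{thm:Z} we have to count the $\Aut(V)$-orbits in $Z(V)$, and those among them which consist of vertices. The vertices are found from \eqref{eq:cone}.

Let $f\in\ft$ be regular, so that $\Aut^0(V)$ is the maximal torus $T$. The vertices are the six long root vectors. Each of the six cones is a toric surface. Its invariant curves are the two lines from its vertex to the neighboring vertices, and a twisted cubic joining these neighbors. So the union of the cones consists of $24$ orbits of $T$: six points, and the open parts of six lines, six twisted cubics and six cones. The group $\Aut(V)/T$ acts on the hexagon of long roots by rotations, hence it permutes these orbits freely. Together with $O$ we get $12+1$ classes if its order is $2$, and $4+1$ if its order is $6$. The vertices account for $3$ and $1$ of them, respectively.

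Let now $f=z$ or $f=z+Q_0$. The group $\Aut^0(V)$ preserves the grading of $\fg$. It contains the one-parameter subgroups $\Gm$ and $\Ga$ generated by $z$ and $Q_0$. The other component of $\Aut(V)$ sends $f$ to $-f$, so it reverses the grading. For $\Vs$ the vertices are $x_\pm$ and all points of $\Gamma_\pm$. For $\Va$ they are $x_\pm$, $y_+=u_0$ and $y_-=w_0$. In both cases they form two orbits, represented by $x_+$ and $y_+$.

The cone $S_{x_+}$ is the join of $x_+$ and $\Gamma_+$. It splits into three orbits of $\GL_2(\CC)$, namely $x_+$, $\Gamma_+$ and the rest. It splits into five orbits of $\Ga\times\Gm$, namely $x_+$, $y_+$, the rest of the line $x_+y_+$, the curve $\Gamma_+\setminus\{y_+\}$, and an open orbit. These orbits remain inequivalent under $\Aut(V)$, because its other component maps $S_{x_+}$ onto the disjoint cone $S_{x_-}$.

The set $S_{y_+}\setminus S_{x_+}$ consists of two pieces. The first is the line $y_+y_-$ without $y_+$. Its points other than the vertex $y_-$ form one $\Gm$-orbit. The second piece consists of the points
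\[
\lambda u_0+e_{(2,0)}+s\,e_{(1,1)}+s^2e_{(0,2)}+s^3e_{(-1,3)},\qquad\lambda\in\CC,\ s\in\CC^*,
\]
for suitably normalized root vectors. Here $\Gm$ acts transitively on the values of $s$, while $\Ga$ fixes $s$ and translates $\lambda$ nontrivially. So this piece is one orbit of $\Ga\times\Gm$. Looking at which graded components are nonzero, we see that these two orbits are equivalent neither to each other nor to an orbit in $S_{x_+}$. The totals are $3+2=5$ for $\Vs$ and, counting $O$, $5+2+1=8$ for $\Va$.

(ii) In all cases $f\in\fg_0$. So $V$ contains both cones $S_{x_\pm}$. Together they contain the six long root vectors $e_\alpha$. Hence $V\setminus H_{e_\alpha}\cong\CC^4$ for each long root $\alpha$. The intersection of the six divisors $H_{e_\alpha}$ is a closed $T$-invariant subset of $\Omega$ without fixed points. So it is empty. \qed
\end{sit}

For $g\ge8$ the criterion does not depend on the dimension. For the Mukai manifolds that are equivariant compactifications of vector groups, see \cite{FM19}.

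\begin{theorem}\label{thm:higher}
Let $V\subset M$ be a smooth linear section of dimension $n\ge5$, where $g\in\{8,9,10\}$, and let $A\subset V$ be a reduced divisor. Then conditions \textup{(i)--(iii)} of Theorem~\textup{\ref{thm:main}}, with $\CC^n$ in place of $\CC^4$, are equivalent.
\end{theorem}

\begin{proof}
Now $k=\dim M-n$. Lemma~\ref{lem:acyclic}, with $i<2n$, and Lemmas~\ref{lem:family}, \ref{lem:count} and~\ref{lem:9count} hold with the same proofs. So do Propositions~\ref{prop:8suf} and~\ref{prop:9suf}; for $k=1$ only case (I) occurs in the latter. For $k=0$ the complement of a Schubert divisor is the open cell. It remains to deduce (iii) from (ii).

Let $g=8$. If $k=0$, Lemma~\ref{lem:count} suffices, so let $1\le k\le3$. For $h$ of rank $2$, $4$, $6$ the class $[M\setminus H_h]$ equals $q^8$, $q^8+q^6$, $q^8+q^6+q^4$, respectively. Families of skew forms of constant rank are Zariski locally trivial. So \eqref{eq:count} gives
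\[
[Y]+(m-1)q^2=1+q[Y_L],
\]
where $m$ is the number of points of rank two on $Y$. For $k=3$ both $Y$ and $Y_L$ are irreducible. Comparing the coefficients of $q^2$, we get in all cases $m=1$ and $[Y]=1+q[Y_L]$. For $k=1$ this says that $Y$ has one point. For $k=2$ it says that the reduced cubic $Y$ consists of three concurrent lines. For $k=3$ it shows that $[Y]$ is not a polynomial in $q$. So the normal cubic surface $Y$ is not a rational surface with Du Val singularities, and therefore it is a cone. In each case the point of rank two is the vertex, and (iii) follows.

Let $g=9$. If $k=1$, then by Lemma~\ref{lem:9count} the scheme $Y$ has a single point $h$, so \eqref{eq:star} holds. By Lemma~\ref{lem:family}(b), all fibers of the map $M\setminus H_h\to\CC$ given by the pencil are acyclic. Hence $M\setminus H_h$ is acyclic, and we are reduced to $k=0$. In that case the equality $[M\setminus H_h]=q^6$ leaves only the types $1$ and $3$. For type $3$, \eqref{eq:9cells} gives $H^9_c(M\setminus H_h)=H^9_c(R)=\ZZ/2\ZZ$. So $h$ is of type $1$.

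Let $g=10$, so that $V=\Omega$ and $A=H_h$. Since $H^6(\Omega)\cong H^6(H_h)$, we have $b_6(H_h)=1$, and every class in $H^6(H_h)$ has degree divisible by $3$. If $\dim\Sing H_h\le1$, the K3 surface in the proof of Lemma~\ref{lem:pencil} provides a class of degree $1$. So $\dim\Sing H_h\ge2$, and the proof of Lemma~\ref{lem:10schubert} shows that $h\in\Omega$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

\begin{remark}
For $g=9$, the formula for $[J_L]=q[M\setminus V]$ in the proof of Lemma~\ref{lem:9count} gives $b_4(V)=4$. So the bound $b_4(V)\le2$ proposed in \cite[Question~15.3]{PZ18} does not hold.
\end{remark}

\begin{remark}
Together with \cite{Pro94}, Theorems~\ref{thm:main} and~\ref{thm:Z} describe all projective compactifications of $\CC^4$ with $b_2=1$ and index at least two. Our arguments rest on Mukai's classification, and they say nothing about index one.
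\end{remark}

\begin{question}
Theorem~\ref{thm:higher} does not cover the genera $g\le7$. Let $g=7$ and $n\ge5$. Then $Y_L$ is empty, and by Lemma~\ref{lem:count} the complement $V\setminus A$ can be acyclic only if $Y$ is supported at a single point. Does this condition imply that $V\setminus A\cong\CC^n$?
\end{question}

\end{document}
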